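\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbrem}[subsubsection]{Remark}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zs}{\Z_{(\square)}}
\newcommand{\hZ}{\hat{\Z}^{\square}}
\newcommand{\hQ}{\hat{\Q}^{\square}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Os}{\cO_{(\square)}}
\newcommand{\Ts}{T^{\square}}
\newcommand{\Vs}{V^{\square}}
\newcommand{\bF}{\overline{F}}
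\newcommand{\bM}{\overline{M}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmlog}{\mathbb{G}_{m,\log}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coLie}{coLie}

\begin{document}
\title{Logarithmic abelian varieties with PEL structure\\
as fixed points of an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of the theorem of Kajiwara, Kato, and Nakayama that log
abelian varieties with PEL structure have a proper and log smooth fine moduli
space. The coefficient ring is encoded in one unitary involution, and the moduli
space is cut out of a Siegel moduli space by the condition of being fixed by it.
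\end{abstract}

\begin{center}{\small\bf R\'esum\'e}\end{center}
\begin{quotation}
\vskip -1.5ex
{\small\noindent
Nous simplifions la preuve du th\'eor\`eme de Kajiwara, Kato et Nakayama sur les
modules des vari\'et\'es ab\'eliennes logarithmiques de type PEL. L'anneau des
coefficients est cod\'e par une seule involution unitaire, dont on prend les
points fixes dans un espace de Siegel.}
\end{quotation}

\section*{Contents}

\noindent \S\ref{s:mod}. The moduli problems

\noindent \S\ref{s:main}. The theorems and their proofs

\noindent \S\ref{s:compl}. Complements

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{MSC2020: Primary 14A21; Secondary 14K10, 14G35}

\section*{Introduction}

Kajiwara, Kato, and Nakayama showed in \cite{KKN} that toroidal compactifications
of PEL type are fine moduli spaces of log abelian varieties. We give a simpler
proof of their main results, which are the following (1)--(3). The level is any
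neat level, and the family of fans is any compatible one.

(1) Log abelian varieties with PEL structure form a proper and log smooth log
algebraic space in the second sense (Theorem \ref{t:1}).

(2) Those whose local monodromies lie in the given fans form a proper and log
smooth algebraic space with fs log structure (Theorem \ref{t:2}).

(3) The variant attached to a single cone is a log smooth algebraic space with fs
log structure (Theorem \ref{t:3}).

The compactifications themselves are due to Fujiwara \cite{Fu} and Lan \cite{Lan}.
Like \cite{KKN}, we start from the case without coefficients, proved in
\cite{KKN7}. In \cite{KKN}, the coefficients are added by representing the sheaves
$\cHom(A,A')$. This takes Artin's criterion, the algebraization of formal
homomorphisms, and the deformation theory of universal additive extensions. The
properness then takes a valuative criterion. The second proof given there uses in
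addition a log version of Artin's criterion.

We apply none of these tools, and use the following observation instead. Since its
involution is positive, the coefficient ring is spanned by the entries of a single
$m\times m$ matrix $u$ with $u^*=u$ and $u^2=1$ (Lemma \ref{l:u}). Let
$(A,p,\eta)$ be a polarized log abelian variety with level structure. The ring
acts on $A$ compatibly with $\eta$ exactly when $u$ comes from a quasi-isogeny of
$A^m$. Such a quasi-isogeny preserves the polarization, so it identifies the two
points
$$(A^m,p^m,\eta^m)\quad\text{and}\quad(A^m,p^m,u\eta^m)$$
of a Siegel moduli space. Thus the PEL functor is closed in an equalizer of
morphisms of Siegel spaces (Proposition \ref{p:finite}). This gives the
representability and the properness at once. The remaining steps are carried out
over log points and Artin rings, where log abelian varieties are log $1$-motifs.
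All that we quote on log abelian varieties is stated in Sections \ref{s:review}
and \ref{s:siegel}. No result of \cite{KKN} is used.

The idea of making a homomorphism an entry of a polarized isogeny in higher
dimension, by means of sums of squares, comes from Zarhin's trick \cite{Za} and
from Robert's use \cite{Ro} of Kani's lemma \cite{Ka}. The matrix $u$ is a unitary
dilation in the manner of Halmos \cite{Ha}. To pass from (1) to (2), we use
minimal log structures (cf.\ \cite{Gi}); the relevant monoid already appears in
\cite{KKN} 3.3.5. For the log smoothness we adapt the classical argument
(\cite{Ko} Section 5, \cite{Lan} 2.2 and 6.2), with inner derivations as in
\cite{KKN} Lemma 2.4.5.

Section \ref{s:mod} recalls the moduli functors and compares them with one
another. Section \ref{s:main} states and proves the theorems; the new step is
Section \ref{s:inv}. Section \ref{s:compl} records some by-products.

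\section{The moduli problems}\label{s:mod}

\subsection{PEL data}

\begin{sbpara}
Let $B$ be a semisimple $\Q$-algebra of finite dimension with a positive
involution $*$. Thus $\Tr(xx^*)>0$ for $x\neq0$, where $\Tr$ is the trace of left
multiplication. A bilinear form $\mu$ on a module is called {\it balanced} if
$\mu(bx,y)=\mu(x,b^*y)$ for all scalars $b$. Let $V$ be a $B$-module of dimension
$2g>0$ over $\Q$ with a nondegenerate balanced alternating form $\psi$, and let
$G$ be the group of its $B$-linear similitudes. A $B$-linear complex structure on
$V\otimes\R$, polarized by $\psi$, is given. Let $V_0$ be the resulting complex
representation of $B$, and $F_0$ the reflex field.
\end{sbpara}

\begin{sbpara}\label{data}
Let $\square$ be a set of primes. Let $\Zs$ and $R$ be obtained from $\Z$ and
$O_{F_0}$ by inverting the primes outside $\square$. Put
$\hZ=\prod_{\ell\notin\square}\Z_\ell$, $\hQ=\Q\otimes\hZ$, and
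$\hat V=V\otimes\hQ$. Let $\Os$ be a $*$-stable $\Zs$-order of $B$ which
stabilizes a self-dual $\Zs$-lattice in $V$ and is unramified in the following
sense.

\smallskip
(U) $\Os$ is an Azumaya algebra over its center, the center is \'etale over $\Zs$,
and $2\notin\square$ if $B$ has a factor of type D.
\smallskip

Let $\cH\subset G(\hQ)$ be a compact open subgroup which is {\it neat}: if
$h\in\cH$, no root of unity other than $1$ lies, for every $\ell\notin\square$, in
the group generated by the eigenvalues of $h_\ell$. In particular, some prime is
outside $\square$. We fix an integer $n\geq3$ prime to $\square$.
\end{sbpara}

\begin{sbrem}
These are the hypotheses of \cite{Lan} 1.4.1, which \cite{KKN} follows. The
Azumaya condition is not listed in \cite{KKN} 1.2.1, but it is used there in the
proof of Lemma 2.4.5. It is necessary for the smoothness, as Shimura curves at a
ramified prime show.
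\end{sbrem}

\subsection{Log abelian varieties (review)}\label{s:review}

\begin{sbpara}\label{conv}
Log schemes are fs and over $R$, and fiber products are taken in the fs category.
We write $\bM_S=M_S/\cO_S^\times$ additively, and k\'et means Kummer log \'etale.
A {\it log point} is a log scheme whose underlying scheme is the spectrum of an
algebraically closed field. Morphisms between log points are the identity on the
field. A geometric point of a log scheme carries the induced log structure. We
trivialize Tate twists at such points; nothing will depend on the choice.

Polarized log abelian varieties, their homomorphisms, and their sections descend
locally to bases of finite type over $R$ (\cite{KKN4} Proposition 9.2, \cite{KKN5}
Proposition 12.7, \cite{KKN7} Proposition 2.6, \cite{Dual} 3.6). So do level
structures, which are sections of finite k\'et sheaves. Hence, to represent a
morphism between our functors, we may assume that the base is noetherian.
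\end{sbpara}

\begin{sbpara}\label{motif}
Let $S$ be Artin local with algebraically closed residue field. Log abelian
varieties over $S$ are equivalent to log $1$-motifs $[Y\to\cG_{\log}]$ which are
polarizable at the closed point (\cite{KKN2} Theorems 3.4 and 4.6 (2)). Here $Y$
is a lattice, $\cG$ is an extension of an abelian scheme $\cB$ by a torus
$\cT=\cHom(X,\Gm)$, and $\cG_{\log}$ is the pushout of $\cG$ along
$\cT\to\cHom(X,\Gmlog)$. So $\cG_{\log}(S)$ is an extension of
$\Hom(X,\bM_S^{\gp})$ by $\cG(S)$, and we have a pairing
$\langle\ ,\ \rangle\colon X\times Y\to\bM_S^{\gp}$. A homomorphism is a pair
$(Y\to Y',\,\cG\to\cG')$ compatible with the maps to $\cG_{\log}$ and
$\cG'_{\log}$ (\cite{KKN2} Proposition 2.5). A polarization induces a polarization
$\lambda$ of $\cB$ and an isogeny $\phi\colon Y\to X$. The form
$\langle\phi y,y'\rangle$ is symmetric, and
$\langle\phi y,y\rangle\in\bM_S\smallsetminus\{0\}$ for $y\ne0$.
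\end{sbpara}

\begin{sbpara}\label{tate}
Let $(A,p)$ be a polarized log abelian variety over any $S$. The lattices $Y=Y_s$
of the geometric fibers are the stalks of a sheaf $\bY$. It commutes with base
change, is locally a quotient of a constant lattice, and carries the above form
(\cite{KKN2} Sections 4 and 9). For $a\in\Hom(\bM_s^{\gp},\R)$, put
$\mu_a(y,y')=a\langle\phi y,y'\rangle$. The {\it monodromy cone}
$$\kappa_s=\{\mu_a\mid a\in\Hom(\bM_s,\R_{\geq0})\}$$
consists of positive semidefinite forms. We call $a$ {\it positive} if $a>0$ on
$\bM_s\smallsetminus\{0\}$. Then $\mu_a$ is positive definite.

For $d$ prime to $\square$, the map $d\colon A\to A$ is surjective in the k\'et
topology, with locally constant kernel (\cite{KKN4} Proposition 18.1). Put
$\Ts A=\prod_{\ell\notin\square}T_\ell A$ and $\Vs A=\Q\otimes\Ts A$. There is a
canonical surjection $\pi\colon\Ts A\to\bY\otimes\hZ$. At $s$, its kernel is
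$\Ts\cG$, whose annihilator for the Weil pairing of $p$ is
$\Ts\cT=\Hom(X,\hZ)$. A symmetric form $\mu$ on $Y\otimes\Q$, viewed through
$\phi$ as a pairing on $X\times Y$, defines
$$N_\mu\colon\Vs A\overset{\pi}\to Y\otimes\hQ\overset{\mu}\to
\Hom(X,\hQ)\subset\Vs A,$$
and $1+N_\mu$ preserves the Weil pairing. The group $\Hom(\bM_s^{\gp},\Z)$ is
dense in $\pi_1^{\log}(s)$, and its element $a$ acts on $\Vs A$ by $1+N_{\mu_a}$
(\cite{KKN4} 18.9 and Proposition 18.11).
\end{sbpara}

\begin{sbpara}\label{isog}
The quotient of a log abelian variety by a finite Kummer log flat subgroup is a
log abelian variety (\cite{Dual} Theorem 2.1). If $A$ is polarizable, the image
$A^*\subset\cExt(A,\Gmlog)$ of any polarization is a log abelian variety, the dual
of $A$, and $A^*[d]$ is Cartier dual to $A[d]$ (\cite{Dual} Propositions 3.2 and
3.9, Theorem 3.10). The usual dictionary between isogenies and lattices follows.

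(a) $\Vs$ is faithful. Indeed, if $\Vs f=0$, then $f\colon A\to A'$ vanishes on
geometric fibers by \ref{motif}, hence over Artin bases by \cite{KKN7} Lemma 2.9.
A section of $A'$ over a noetherian base which vanishes on all Artin local
subschemes is zero, because its zero locus is finite over the base
(\cite{KKN2} 4.1.3).

(b) An element of $\Hom(A,A')\otimes\Zs$ is a homomorphism if it sends $\Ts A$
into $\Ts A'$. This is because $A/A[d]=A$.

(c) Every k\'et local system of lattices $T\subset\Vs A$ is $\Ts A'$ for a unique
$A'$ in the prime-to-$\square$ isogeny class of $A$. Indeed, after scaling,
$T\supset\Ts A$, and we divide $A$ by $T/\Ts A$.

(d) If $p$ has degree prime to $\square$, it is a principal polarization of this
$A'$ exactly when $T$ is self-dual. This is (b) for $p$ and $p^{-1}$.
\end{sbpara}

\subsection{The functor without fans}

\begin{sbpara}\label{functor}
We work in the category of log abelian varieties over $S$ in which $\Hom$ is
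tensored, locally on $S$, with $\Zs$. Let $\bF_{\cH}(S)$ be the set of isomorphism
classes of the following quadruples $(A,\iota,p,\eta)$.

0. $A$ has dimension $g$.

1. $\iota$ is an action of $\Os$ on $A$ such that $\det(b\,|\Lie A)=\det(b\,|V_0)$
as polynomials in $b$.

2. $p\colon A\to A^*$ is a polarization of degree prime to $\square$, divided by a
positive integer prime to $\square$, and $p\circ\iota(b^*)=\iota(b)^*\circ p$.

3. $\eta$ is a class modulo $\cH$ of $B\otimes\hQ$-isomorphisms $\Vs A\to\hat V$
which carry the Weil pairing to $\psi$ up to a unit of $\hZ$. Over a connected
noetherian base, this is an $\cH$-orbit of such isomorphisms at a base point,
stable under the k\'et fundamental group.

One may equivalently allow all similitudes in 3 and take $p$ up to positive units
of $\Zs$. At a geometric point $s$, we write $\cH_s=\eta^{-1}\cH\eta$ for the
stabilizer of the level structure.

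Fix an $\cH$-stable lattice in $\hat V$, and call a quadruple {\it normalized} if
$\eta(\Ts A)$ is this lattice. By \ref{isog}, every quadruple is isomorphic to a
normalized one, and isomorphisms between normalized ones are true isomorphisms of
log abelian varieties.
\end{sbpara}

\begin{sblem}\label{l:neat}
Let $x$ be a quadruple over a log point $s$, let $\alpha$ be an automorphism of
$s$, and let $f\colon\alpha^*x\to x$ be an isomorphism. Then $f$ induces the
identity on $\cG$ and on $Y$.
\end{sblem}

\begin{proof}
Let $x$ be normalized. The sum $a$ of the primitive generators of the edges of
$\Hom(\bM_s,\R_{\geq0})$ is positive and fixed by $\alpha$. So $f_Y$ preserves the
definite form $\mu_a$, and has finite order. Since $f$ respects $p$, it has finite
order on $\cT$ and on $\cB$, hence on $\cG$. Let $d$ be the order of
$(f_{\cG},f_Y)$.

Lift $\alpha$ to the log geometric point over $s$. Together with this lift, $f$
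defines an element of $\cH_s$. Its eigenvalues at $\ell\notin\square$ are those of
$(f_{\cG},f_Y)$ on the faithful representation
$V_\ell\cG\oplus(Y\otimes\Q_\ell)$. They generate the group of $d$-th roots of
unity. As $\cH$ is neat, $d=1$.
\end{proof}

\begin{sbpara}\label{level}
By the case $\alpha=1$ and \ref{isog} (a), quadruples have no nontrivial
automorphisms. Hence normalized quadruples glue, and $\bF_{\cH}$ is an \'etale
sheaf. For an open subgroup $\cH'\subset\cH$, the morphism
$\bF_{\cH'}\to\bF_{\cH}$ is represented by the finite surjective k\'et coverings
attached to the sets $\cH'\backslash\cH\eta$.
\end{sbpara}

\begin{sblem}\label{l:lattice}
For a quadruple over a log point $s$, there is a self-dual lattice
$T\subset\Vs A$ such that $(\gamma-1)T\subset nT$ for all
$\gamma\in\pi_1^{\log}(s)$.
\end{sblem}

\begin{proof}
Take a symplectic basis $e_1,f_1,\dots,e_g,f_g$ of $\Vs A$ such that
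$e_1,\dots,e_r$ is a basis of $\Vs\cT$. By \ref{tate}, $\gamma-1$ sends
$f_1,\dots,f_r$ into $\Vs\cT$ and kills the other basis vectors. Its matrix has
denominators bounded independently of $\gamma$. Replacing $e_i,f_i$ by
$d^{-1}e_i,df_i$ for $i\leq r$ multiplies this matrix by $d^2$. Let $T$ be spanned
by the new basis for a suitable $d$.
\end{proof}

\subsection{The functors with fans}

\begin{sbpara}\label{fans}
Consider pairs $(W,\theta)$, where $W$ is a finitely generated $\Os$-module
without $\Z$-torsion and $\theta\colon\hat V\to W\otimes\hQ$ is a
$B\otimes\hQ$-linear surjection whose kernel contains its own annihilator. Let
$C^+(W)$ be the cone of balanced, symmetric, positive semidefinite forms on
$W\otimes\R$ with rational kernel. For a quotient $W'$ of $W$, the subset
$C^+(W')\subset C^+(W)$ is given by equations $\mu(w,w)=0$. So it meets each
polyhedral cone in $C^+(W)$ in a face.

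We fix a {\it compatible family of complete fans} $\Sigma$. It assigns to each
pair a rational fan $\Sigma(W,\theta)$ with support $C^+(W)$, whose cones lie in
finitely many orbits of an arithmetic subgroup of $\Aut_B(W\otimes\Q)$. It is
required that $\Sigma(W,\theta h)=\Sigma(W,\theta)$ for $h\in\cH$, and that, for a
surjection $\rho\colon W\to W'$, the fan $\Sigma(W',\rho\theta)$ consist of the
cones of $\Sigma(W,\theta)$ lying in $C^+(W')$.
\end{sbpara}

\begin{sbpara}\label{FSig}
For $x\in\bF_{\cH}(S)$ and a geometric point $s$ of $S$, put $W_s=Y_s\otimes\Zs$
and $\Sigma_s=\Sigma(W_s,\pi\eta^{-1})$. The subfunctor
$\bF_{\cH,\Sigma}\subset\bF_{\cH}$ is defined by the condition that every
$\kappa_s$ lie in a cone of $\Sigma_s$. We then denote the smallest such cone by
$\tau_s$. Its relative interior contains $\mu_a$ for every positive $a$. A
morphism of log points $s'\to s$ preserves the positivity of $a$, so
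$\tau_{s'}=\tau_s$.

For $\sigma\in\Sigma(W,\theta)$, let $\bF'_{\cH,\sigma}(S)$ be the set of pairs of
an $x\in\bF_{\cH}(S)$ and an $\Os$-linear surjection
$\rho\colon W\to\bY\otimes\Zs$ such that, at every $s$,
$$\rho_s\theta=\pi\eta^{-1}\ \text{for some $\eta$ in the level structure,}
\quad\text{and}\quad\rho_s^*\kappa_s\subset\sigma.$$
\end{sbpara}

\begin{sbpara}\label{near}
Let $x\in\bF_{\cH}(S)$ with $S$ noetherian, and let $s$ be a geometric point. Pass
to an \'etale neighborhood of $s$ which has a chart by $\bM_s$, and on which $\bY$
and its form are induced by $Y_s$ and its form. Shrink it so that $s$ is in the
closure of each irreducible component of each stratum of the log structure.

For a geometric point $t$ of this neighborhood, $\bM_t$ is the quotient of $\bM_s$
by a face, and $W_t$ is a quotient of $W_s$. A cospecialization followed by a path
in a stratum gives an isomorphism $\Vs A_s\cong\Vs A_t$ which respects $\pi$ and
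the level structure. Hence $\cH_t$ is identified with $\cH_s$, and $\Sigma_t$
consists of the cones of $\Sigma_s$ lying in $C^+(W_t)$. We also have
$\kappa_t\subset\kappa_s$.
\end{sbpara}

\begin{sblem}\label{l:fan}
{\rm (1)} $\bF_{\cH,\Sigma}\to\bF_{\cH}$ is represented by proper, surjective, log
\'etale morphisms.

{\rm (2)} Forgetting $\rho$ defines a morphism
$\bF'_{\cH,\sigma}\to\bF_{\cH,\Sigma}$, which is represented by strict \'etale
morphisms of algebraic spaces.
\end{sblem}

\begin{proof}
(1) Let $S$ be a neighborhood of $s$ as in \ref{near}. For rational polyhedral
cones $\kappa,\tau\subset C^+(W_s)$ and an arithmetic group $\Gamma$, there are
only finitely many cones $\kappa\cap\gamma\tau$ with $\gamma\in\Gamma$. This is
the Siegel property (\cite{AMRT} Chapter II, Section 4; \cite{Lo} Theorem 3.8). So
$\Sigma_s$ pulls back by $a\mapsto\mu_a$ to a finite rational subdivision of
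$\Hom(\bM_s,\R_{\geq0})$. By \ref{fans} and \ref{near}, a morphism $S'\to S$ lands
in $\bF_{\cH,\Sigma}$ if and only if, for each geometric point $t$ of $S'$, the
cone $\Hom(\bM_t,\R_{\geq0})$ maps into one cone of this subdivision. This
condition is represented by the pullback to $S$ of the corresponding proper
birational toric morphism.

(2) The face $\sigma\cap C^+(W_s)$ belongs to $\Sigma_s$ and contains $\kappa_s$,
so the morphism is defined. Let $x\in\bF_{\cH,\Sigma}(S)$. The surjections $\rho$
form an \'etale sheaf on $S$ which commutes with base change, that is, a strict
\'etale algebraic space over $S$. Given the first condition on $\rho$, the second
is equivalent to $\rho_s^*\tau_s\subset\sigma$. So the two conditions are
unchanged by morphisms of log points. They are open by \ref{near}.
\end{proof}

\section{The theorems and their proofs}\label{s:main}

\subsection{Statements}

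\begin{sbpara}\label{spaces}
We use the terms of \cite{KKN4} 10.1. A {\it log algebraic space in the first
sense} is the sheaf represented by an algebraic space with an fs log structure. An
\'etale sheaf $F$ is a {\it log algebraic space in the second sense} if it has an
{\it atlas}: a surjection of \'etale sheaves $\cX\to F$ from a space in the first
sense, which is represented by log \'etale spaces in the first sense. It is log
smooth (resp.\ locally of finite type) if $\cX$ can be taken so. We prove the
properness of such an $F$ (\cite{KKN4} 17.3) in the following strong form.

\smallskip
(P1) The diagonal of $F$ is represented by finite morphisms.

(P2) There is a proper space $\cP$ over $R$ in the first sense with a morphism
$\cP\to F$ represented by proper, surjective, log \'etale morphisms.
\end{sbpara}

The following are \cite{KKN} Theorems 2.2.1--2.2.3.

\begin{sbthm}\label{t:1}
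$\bF_{\cH}$ is a log algebraic space in the second sense, proper and log smooth
over $R$.
\end{sbthm}

\begin{sbthm}\label{t:2}
$\bF_{\cH,\Sigma}$ is a log algebraic space in the first sense, proper and log
smooth over $R$.
\end{sbthm}

\begin{sbthm}\label{t:3}
For each cone $\sigma\in\Sigma(W,\theta)$, the functor $\bF'_{\cH,\sigma}$ is a
log algebraic space in the first sense, log smooth over $R$.
\end{sbthm}

Theorem \ref{t:3} follows from Theorem \ref{t:2} and Lemma \ref{l:fan} (2). We
prove the other two.

\subsection{The case without coefficients}\label{s:siegel}

\begin{sbpara}\label{siegel}
Our only input on moduli is \cite{KKN7} Theorems 1.6 and 1.7. They state the
following for all $g\geq1$ and $n\geq3$. The functor $F_{g,n}$ of principally
polarized log abelian varieties of dimension $g$ with an isomorphism
$(\Z/n\Z)^{2g}\cong A[n]$ is a proper and log smooth space over $\Z[1/n]$ in the
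second sense. For a $GL_g(\Z)$-admissible cone decomposition $\Sigma_0$, the
subfunctor $F_{g,n,\Sigma_0}$ of objects with local monodromies in $\Sigma_0$ is a
proper and log smooth space in the first sense.

For a neat compact open subgroup $K\subset GSp(\hat V)$, let $\cS_K$ be the
functor of triples $(A,p,\eta\bmod K)$ over $R$. This is the case $B=\Q$ of
\ref{functor}. For a self-dual lattice $\Lambda\subset\hat V$, let $K(\Lambda)$ be
the kernel of $GSp(\Lambda)\to GSp(\Lambda/n\Lambda)$, and put
$\cS_\Lambda=\cS_{K(\Lambda)}$. By \ref{isog}, $\cS_\Lambda$ is the open and
closed part of $F_{g,n}\otimes R$ on which $A[n]\cong\Lambda/n\Lambda$ is a
similitude. So it is a space in the second sense, locally of finite type.

It also satisfies (P2). Indeed, $\Sigma_0$ induces a compatible family of fans
through surjections $\Z^g\to W\cap\theta(\Lambda)$, and we apply Lemma
\ref{l:fan} (1). The next lemma gives (P1).
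\end{sbpara}

\begin{sblem}\label{l:diag}
Assume that $F=\bF_{\cH}$ is a space in the second sense, locally of finite type,
and satisfies {\rm (P2)}. Then it satisfies {\rm (P1)}.
\end{sblem}

\begin{proof}
Let $Z\subset S$ be the equalizer of $x,x'\in F(S)$. \'Etale locally on $S$, it is
a base change of $\cX\times_F\cX\to\cX\times\cX$. So it is a space in the first
sense, locally of finite type over $S$. It is separated over $S$, because $Z\to S$
is a monomorphism and fs fiber products are finite over ordinary ones. The
morphisms $\cP\times_F\cP\to\cP\times\cP\to F\times F$ are represented by proper
morphisms. Hence $S\times_{F\times F}(\cP\times_F\cP)$ is proper over $S$. It
surjects onto $Z$, so $Z$ is proper over $S$.

It remains to see that $Z$ has dimension $0$ when $S$ is a log point, with field
$k$. Let $x,x'$ be normalized. At a geometric point of $Z$, the isomorphism
$x\cong x'$ is a pair $(f_Y,f_{\cG})$. This pair is defined over $k$, by the
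rigidity of semiabelian varieties. Over $S$, the condition that it be a
homomorphism of log $1$-motifs consists of finitely many equations between
sections of $\Gmlog$, and is represented by a finite log scheme. The part where it
respects the level structures is open and closed, and maps to $Z$. Thus every
point of $Z$ is in the image of a finite $k$-scheme.
\end{proof}

\subsection{An involution}\label{s:inv}

For a matrix $u$ over $B$, let $u^*$ be its conjugate transpose.

\begin{sblem}\label{l:u}
There are an integer $m$ and a matrix $u\in M_m(\Os)$ with $u^*=u$ and $u^2=1$
whose entries span $\Os$ over $\Zs$.
\end{sblem}

\begin{proof}
Let $(f_i)$ be an orthonormal basis of $B\otimes\R$ for the inner product
$(x,y)=\Tr(xy^*)$. For all $z$ we have
$\Tr(z\sum f_if_i^*)=\sum(zf_i,f_i)=\Tr(z)$, so $\sum f_if_i^*=1$. In terms of a
$\Zs$-basis $(e_i)$ of $\Os$, this reads
$$\textstyle\sum_{i,j}q_{ij}\,e_ie_j^*=1,$$
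where $q$, the inverse of the Gram matrix, is rational and positive definite.

For a small rational $\varepsilon>0$, the matrix $q-\varepsilon\cdot1$ is still
positive definite. Diagonalizing it over $\Q$, we get $1=\sum r_kc_kc_k^*$ with
$r_k\in\Q_{>0}$ and $c_k\in\Os$, where every $e_i$ occurs among the $c_k$. Clear
the denominators of the $r_k$ and repeat terms, so that $\sum c_kc_k^*$ is a
positive integer. Then append terms $c_k=1$ until the sum is $N^2$ with $N$ prime
to $\square$. The row vector $v=N^{-1}(c_k)_k$ satisfies $vv^*=1$, and we take
$$u=\begin{pmatrix}0&v\\ v^*&1-v^*v\end{pmatrix}.$$
\end{proof}

For example, if $\Os=\Zs[\sqrt2]$ and $2\notin\square$, we can take
$v=\frac12(1,1,\sqrt2)$.

\begin{sbprop}\label{p:finite}
Assume that $\cH\subset K(\Lambda)$ for a self-dual lattice
$\Lambda\subset\hat V$. Then $\bF_{\cH}\to\cS_\Lambda$ is represented by finite
morphisms.
\end{sbprop}

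\begin{proof}
The matrix $u$ is an isometry of $(\hat V^m,\psi^{\oplus m})$. Let $GSp(\hat V)$
act diagonally on $\hat V^m$. An element commutes with $u$ if and only if it
commutes with the entries of $u$, that is, if and only if it lies in $G(\hQ)$. Let
$K=\cH K_1$, where $K_1$ is an open normal subgroup of $K(\Lambda)$ so small that
$$K\cap G(\hQ)=\cH,\qquad uKu^{-1}\subset K(\Lambda^m).$$
Then we have two morphisms $\cS_K\to\cS_{\Lambda^m}$, which send $(A,p,\eta)$ to
$$(A^m,p^m,\eta^m)\quad\text{and}\quad(A^m,p^m,u\eta^m).$$
Let $Z\subset\cS_K$ be their equalizer. By (P1) for $\cS_{\Lambda^m}$ and by
\ref{level}, both arrows $Z\to\cS_K\to\cS_\Lambda$ are represented by finite
morphisms. It suffices to identify $\bF_{\cH}$ with a closed subfunctor of $Z$.

For $(A,p,\eta)\in Z(S)$, there is an automorphism
$f\in M_m(\End(A)\otimes\Zs)$ of $(A^m,p^m)$ with
$\eta^m f\in K(\Lambda^m)u\eta^m$. It is unique by \ref{level}. Consider the
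condition that some $\eta$ in the given $K$-orbit satisfy the exact equation
\begin{equation*}\tag{$*$}
\eta^m f=u\,\eta^m.
\end{equation*}
Since $f$ is an endomorphism of the local system $\Vs A^m$, this condition does
not depend on the base point in a connected base. So it defines an open and closed
subfunctor $Z'\subset Z$.

On $Z'$, the solutions $\eta$ of $(*)$ form one orbit under the centralizer of $u$
in $K$, which is $\cH$. This orbit is stable under the fundamental group, which
commutes with $f$. By $(*)$, if $b$ is an entry of $u$, then $\eta^{-1}b\eta$ is
induced by the corresponding entry of $f$. Hence, for every $b\in\Os$, it is
induced by some $\iota(b)\in\End(A)\otimes\Zs$. By \ref{isog} (a), $\iota$ is a
well-defined ring homomorphism, and $p\circ\iota(b^*)=\iota(b)^*\circ p$. We have
obtained a quadruple as in \ref{functor}, except for the determinant condition.

Conversely, such a quadruple gives a point of $Z'$ with $f=\iota(u)$, and the two
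constructions are inverse to each other. The determinant condition is closed, so
$\bF_{\cH}$ is closed in $Z'$.
\end{proof}

\subsection{Representability in the second sense and properness}\label{s:second}

\begin{sbpara}\label{atlas}
For a self-dual lattice $\Lambda\subset\hat V$, put
$\cH_\Lambda=\cH\cap K(\Lambda)$. By Proposition \ref{p:finite}, an atlas of
$\cS_\Lambda$ pulls back to an atlas of $\bF_{\cH_\Lambda}$. The morphism
$$\textstyle\coprod_\Lambda\bF_{\cH_\Lambda}\to\bF_{\cH}$$
is represented by log \'etale morphisms (\ref{level}). It is also a surjection of
\'etale sheaves. Indeed, given $x\in\bF_{\cH}(S)$ and a geometric point $s$, take
$T$ as in Lemma \ref{l:lattice} and put $\Lambda=\eta(T)$. The class
$\cH_\Lambda\eta$ is fixed by $\pi_1^{\log}(s)$, so it extends to an \'etale
neighborhood of $s$. Therefore $\bF_{\cH}$ is a space in the second sense, locally
of finite type. By Lemma \ref{l:fan} (1), so is $\bF_{\cH,\Sigma}$.
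\end{sbpara}

\begin{sbpara}\label{proper}
Fix one $\Lambda$, and let $\cP_0\to\cS_\Lambda$ be as in (P2). Then
$\cP=\cP_0\times_{\cS_\Lambda}\bF_{\cH_\Lambda}$ is finite over $\cP_0$, and
$\cP\to\bF_{\cH_\Lambda}\to\bF_{\cH}$ gives (P2) for $\bF_{\cH}$. Lemma
\ref{l:diag} gives (P1). So $\bF_{\cH}$ is proper.
\end{sbpara}

\subsection{Representability in the first sense}\label{s:first}

Put $E=\bF_{\cH,\Sigma}$. We show that an open part of an atlas of $E$ is a strict
\'etale covering.

\begin{sbpara}\label{Q}
Let $s\to E$ be a morphism from a log point. Let $L_s$ be the group of balanced
symmetric forms $\mu\colon W_s\times W_s\to\Zs$ such that $1+N_\mu\in\cH_s$. As
$\cH$ is compact and open, $L_s$ is a lattice in the space of rational balanced
symmetric forms. Put
$$Q_s=\Hom(\tau_s\cap L_s,\N).$$
This sharp fs monoid is unchanged by morphisms of log points. Since
$\pi_1^{\log}(s)$ acts through $\cH_s$, the map $a\mapsto\mu_a$ sends
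$\Hom(\bM_s,\N)$ into $\tau_s\cap L_s$. Let $\chi_s\colon Q_s\to\bM_s$ be its
dual. We have $\chi_s^{-1}(0)=0$, because $\kappa_s$ meets the relative interior
of $\tau_s$. We call $s\to E$ {\it minimal} if $\chi_s$ is an isomorphism.
\end{sbpara}

\begin{sblem}\label{l:min}
{\rm (1)} Every $s\to E$ factors functorially through a minimal $s^{\min}\to E$.
If $s$ is minimal, then $s=s^{\min}$. A morphism $s'\to s$ induces an isomorphism
$s'^{\,\min}\cong s^{\min}$.

{\rm (2)} A minimal $s$ has no nontrivial automorphism over $E$.

{\rm (3)} For $S\to E$ with $S$ locally noetherian, the minimal geometric points
form an open subset of $S$.
\end{sblem}

\begin{proof}
(1) Give $s^{\min}$ the log structure $M_s\times_{\bM_s}Q_s$. Normalize the
quadruple over $s$. For $\mu\in L_s$, the map $N_\mu$ preserves $\Ts A$. So $\mu$,
as a pairing on $X\times Y$, is integral outside $\square$. It is integral at
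$\square$ because $\phi$ is invertible over $\Zs$. Thus evaluation gives a pairing
$X\times Y\to Q_s^{\gp}$, whose composite with $\chi_s$ is $\langle\ ,\ \rangle$.
Since
$$\cG_{\log}(s^{\min})=
\cG_{\log}(s)\times_{\Hom(X,\bM_s^{\gp})}\Hom(X,Q_s^{\gp}),$$
this pairing descends $[Y\to\cG_{\log}]$ to $s^{\min}$.

The maps $\iota(b)$ and $p$ descend because the forms $\mu$ are balanced and
symmetric. The descended $p$ is a polarization because the forms in $\tau_s$ are
positive semidefinite and one of them is definite. The level structure descends
because, by \ref{tate}, $\pi_1^{\log}(s^{\min})$ acts through $\cH_s$. The new
monodromy cone is $\tau_s$. So we have a minimal point of $E$, and the other
assertions are clear from the construction.

(2) Let $\alpha$ be such an automorphism. By Lemma \ref{l:neat}, it fixes the map
$Y\to\cG_{\log}(s)$. The values of $\langle\ ,\ \rangle$ generate a subgroup of
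finite index in $\bM_s^{\gp}=Q_s^{\gp}$. Hence $\alpha$ is the identity on
$\bM_s$, and it multiplies $M_s$ by a character of $\bM_s^{\gp}$ which is trivial
on this subgroup. Its order is therefore finite and invertible in the field.

Let $s_1$ be the log point with log structure $M_s^\alpha$, the invariants of
$\alpha$. Then $(A,\iota,p)$ descends to $s_1$. So does the level structure, since
$\pi_1^{\log}(s_1)$ is generated by $\pi_1^{\log}(s)$ and a lift of $\alpha$. Thus
$s\to E$ factors through $s_1$, and $\chi_s$ factors through
$\bM_{s_1}\subset\bM_s$. As $\chi_s$ is onto, $\alpha=1$.

(3) Let $s$ be minimal, and let $t$ be near $s$ as in \ref{near}. Then
$\Hom(\bM_t,\N)$ is a face of $\Hom(\bM_s,\N)=\tau_s\cap L_s$. So $\kappa_t$ is a
face of $\tau_s$, and equals $\tau_t$. Moreover, $L_t$ consists of the elements of
$L_s$ which factor through $W_t$. Hence $\Hom(\bM_t,\N)=\tau_t\cap L_t$.
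\end{proof}

\begin{sbpara}\label{cover}
Let $\cX\to E$ be an atlas, with $\cX$ a log scheme locally of finite type, and
let $U\subset\cX$ be the open set of minimal points. We claim that for every
$S\to E$, the log \'etale morphism $U\times_ES\to S$ is strict and surjective.

Let $z$ be a geometric point of $U\times_ES$, over $w$ in $U$ and $s$ in $S$. By
Lemma \ref{l:min} (1), we have a morphism
$s\to s^{\min}\cong z^{\min}\cong w$ over $E$, whose composite with $z\to s$ is
$z\to w$. It defines a morphism $s\to U\times_ES$, and hence an inverse of
$z\to s$. This is the strictness.

For the surjectivity, it is enough to lift a minimal $s\to E$ to $U$. Lift it to
$\cX$, and let $w$ be the resulting geometric point. The composite
$s\to w\to w^{\min}\cong s$ is the identity, so $\bM_s\to\bM_w$ has a retraction.
The morphisms $w\to\cX$ and $w\to s$ define a geometric point $z$ of
$\cX\times_Es$, and $\bM_z\to\bM_w$ is onto. Since $\cX\times_Es\to s$ is log
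\'etale, $\bM_s^{\gp}\to\bM_z^{\gp}$ has finite cokernel. So has
$\bM_s^{\gp}\to\bM_w^{\gp}$. These groups are torsion-free, so the retraction is
an inverse of $\bM_s\to\bM_w$. Thus $w\cong s$, and $w$ lies in $U$.
\end{sbpara}

\begin{sbpara}
By \ref{cover}, $E$ is the quotient of the strict \'etale groupoid
$U\times_EU\rightrightarrows U$. In the groupoid of underlying algebraic spaces,
the stabilizer of a geometric point $w$ is the group of automorphisms of the log
point $w$ over $E$. It is trivial by Lemma \ref{l:min} (2). So the underlying
groupoid is an \'etale equivalence relation. Its quotient is an algebraic space,
the log structure of $U$ descends to it, and the result represents $E$.

This space is locally of finite type. It is separated, since its diagonal is a
base change of that of $\bF_{\cH}$, which is finite. With $\cP$ as in
\ref{proper}, the space $\cP\times_{\bF_{\cH}}E$ is proper by Lemma
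\ref{l:fan} (1), and it surjects onto $E$. Hence $E$ is proper.
\end{sbpara}

\subsection{Log smoothness}\label{s:smooth}

\begin{sbpara}\label{setup}
Let $S'$ be Artin local with algebraically closed residue field $k$, and let
$S\subset S'$ be the strict closed subscheme defined by an ideal $I\cong k$. We
show that $\bF_{\cH}(S')\to\bF_{\cH}(S)$ is onto. This suffices. Indeed, an atlas
of $\bF_{\cH}$ and the space $\bF_{\cH,\Sigma}$ are log \'etale over $\bF_{\cH}$,
so they inherit this lifting property. Being locally of finite type, they are then
log smooth (\cite{Ol} Theorem 4.6, \cite{EGA} 17.14.2).

Let $(A,\iota,p,\eta)\in\bF_{\cH}(S)$. We only have to lift $(A,\iota,p)$. The
level structure lifts because $S$ and $S'$ have the same k\'et site. The
determinant condition persists for the following reason. Over the strict
henselization of $R$ at $k$, the ring $\Os$ becomes a product of matrix algebras.
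Both sides of the condition are then products of powers of the determinants of
these algebras, and the exponents can be read off over $k$.

By Lemma \ref{l:lattice} and \ref{isog}, we may assume that $p$ is principal. Let
$\cO=\iota^{-1}(\End(A))$. This is a $*$-stable subring with $\cO\otimes\Zs=\Os$.
\end{sbpara}

\begin{sblem}\label{l:alg}
{\rm (1)} Every derivation from $\cO$ to a bimodule over the $k$-algebra
$\cO\otimes k$ is inner.

{\rm (2)} Let $t$ be a balanced $k$-bilinear form on a finitely generated
$\cO\otimes k$-module $P$. Assume that $t(bx,x)=0$ for all $x\in P$ and all
$b=b^*\in\cO$. Then $t(x,y)=d(x,y)-d(y,x)$ for a balanced form $d$.
\end{sblem}

\begin{proof}
(1) holds because $\cO\otimes k$ is a product of matrix algebras.

In (2), $t$ is alternating. If $2\neq0$ in $k$, take $d=t/2$. Otherwise let
$\mathbb W$ be the ring of Witt vectors of $k$. By flatness, the hypothesis holds
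for all $b=b^*$ in $\cO\otimes\mathbb W$. This ring is a product of matrix
algebras, and we may treat each orbit of $*$ on the factors separately. If two
factors are exchanged, there is a central $e$ with $e+e^*=1$, and we take
$d(x,y)=t(ex,y)$.

A stable factor $M_r(\mathbb W)$ is of type C by (U). So $*$ is the adjoint for a
perfect symmetric form $\beta$ on $\mathbb W^r$. Write $P=k^r\otimes P_0$. The
balanced forms are the forms $\beta\otimes t_0$; let $t$ correspond to $t_0$. As
$b$ runs over the elements with $b=b^*$, the form $\beta(b\,\cdot,\cdot)$ runs
over all symmetric forms. Hence the hypothesis says that $t_0$ is alternating.
Write $t_0(x,y)=d_0(x,y)-d_0(y,x)$, and take $d=\beta\otimes d_0$.
\end{proof}

Below, the bilinear forms on $P$ are regarded as a bimodule by
$(db)(x,y)=d(bx,y)$ and $(bd)(x,y)=d(x,b^*y)$.

\begin{sbpara}
By \ref{motif} and the symmetric description of $1$-motifs (\cite{De2} 10.2,
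\cite{KKN2} Section 2), the triple $(A,\iota,p)$ amounts to the following data.

(i) A principally polarized abelian scheme $(\cB,\lambda)$ with an action of $\cO$
for which $*$ is the Rosati involution.

(ii) An $\cO$-linear map $c\colon Y\to\cB(S)$.

(iii) A trivialization $\xi$ of the biextension of $Y\times Y$ by $\Gmlog$
obtained from the Poincar\'e biextension through $c\times\lambda c$. It satisfies
$\xi(by,y')=\xi(y,b^*y')$ and $\xi(y,y')=\xi(y',y)$, and a positivity condition at
the closed point.

The equations in (iii) use the canonical isomorphisms between pullbacks of the
Poincar\'e bundle. All diagrams of such isomorphisms commute, because a rigidified
line bundle on an abelian scheme has no nontrivial automorphism. We lift (i), (ii),
and (iii) in turn.
\end{sbpara}

\begin{sbpara}
For (i), we use the deformation theory of abelian schemes (\cite{Oo} 2.2 and 2.3,
\cite{Lan} Chapter 2). The lifts of $\cB$ form a torsor under
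$\Lie\cB_k^*\otimes\Lie\cB_k$, which $\lambda$ identifies with the bilinear forms
on $P=\coLie\cB_k^*$. For a given lift, the obstructions to lifting the elements
of $\cO$ form a derivation, and changing the lift adds an inner derivation. By
Lemma \ref{l:alg} (1), there is a lift $\cB'$ on which $\cO$ acts.

The obstruction to lifting $\lambda$ to $\cB'$ is a balanced form $t$ on $P$. For
$b=b^*$, the form $t(b\,\cdot,\cdot)$ is the obstruction for $\lambda b$. This
symmetric homomorphism comes from a line bundle on $\cB$. So the form comes from
$H^2(\cB_k,\cO_{\cB_k})=\bigwedge^2\Lie\cB_k^*$, and is alternating. Changing
$\cB'$ by a balanced form $d$ keeps the action of $\cO$ and changes $t$, up to
sign, by $d(x,y)-d(y,x)$. By Lemma \ref{l:alg} (2), we can achieve $t=0$.

For (ii), choose any additive lift $c'\colon Y\to\cB'(S')$. Then
$b\mapsto bc'-c'b$ is a derivation with values in $\Hom(Y,\Lie\cB_k)$. By Lemma
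\ref{l:alg} (1), we can make $c'$ linear over $\cO$.

For (iii), note that $Y$ is free and that $\Gmlog(S')\to\Gmlog(S)$ is onto with
kernel $1+I\cong k$. So the lifts $\xi'$ of the trivialization $\xi$ form a torsor
under the bilinear forms on $P=Y\otimes k$. The ratios $\xi'(by,y')/\xi'(y,b^*y')$
define a derivation in $b$. By Lemma \ref{l:alg} (1), we may assume that they are
$1$. Then
$$t(y,y')=\xi'(y,y')/\xi'(y',y)-1$$
is a balanced form. For $b=b^*$, the symmetry and the adjunction give the same
isomorphism between the pullbacks of the Poincar\'e bundle to $\cB'$ by
$(b,\lambda)$ and $(1,\lambda b)$. Hence $t(by,y)=0$. Take $d$ as in Lemma
\ref{l:alg} (2). Then $(1-d)\xi'$ satisfies both equations in (iii).

Thus $(A,\iota,p)$ lifts to $S'$. This completes the proof of Theorems \ref{t:1},
\ref{t:2}, and \ref{t:3}.
\end{sbpara}

\section{Complements}\label{s:compl}

\subsection{Ramified orders}

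\begin{sbpara}
The condition (U) was used only in Section \ref{s:smooth}. So the three theorems,
apart from the log smoothness, hold for every $*$-stable $\Zs$-order of $B$.
\end{sbpara}

\subsection{The morphism to the Siegel space}

\begin{sbpara}
The proof of Proposition \ref{p:finite} shows that $\bF_{\cH}\to\cS_K$ is a finite
monomorphism for the group $K$ chosen there. This is an integral and logarithmic
counterpart of \cite{De1} Proposition 1.15.
\end{sbpara}

\begin{sbpara}
This morphism is not strict in general, because the existence of a homomorphism is
also a condition on the log structure. For example, over a log point with
$\bM_s=\N^2$, take the two log Tate curves whose periods lift the two generators.
There is no nonzero homomorphism between them, but they become isomorphic after a
base change along $\N^2\to\N$ which identifies the periods. So the assertion in
\cite{KKN} Proposition 2.3.1 that the space representing $\cHom(A,A')$ is strict
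over the base has to be weakened. In our proof the equalizer is formed in the fs
category, which supplies the right log structure. By \ref{cover}, the stalks of
$\bM$ on $\bF_{\cH,\Sigma}$ are the monoids $Q_s$ of \ref{Q}.
\end{sbpara}

\begin{thebibliography}{99}

\bibitem{AMRT} A.\ Ash, D.\ Mumford, M.\ Rapoport, and Y.-S.\ Tai, {\it Smooth
compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ.\
Press, 2010.

\bibitem{De1} P.\ Deligne, {\it Travaux de Shimura}, S\'eminaire Bourbaki, Exp.\
389, Lecture Notes in Math.\ 244, Springer, 1971, 123--165.

\bibitem{De2} P.\ Deligne, {\it Th\'eorie de Hodge, III}, Publ.\ Math.\ IH\'ES 44
(1974), 5--77.

\bibitem{Fu} K.\ Fujiwara, {\it Arithmetic compactifications of Shimura varieties
(I)}, preprint.

\bibitem{Gi} W.\ D.\ Gillam, {\it Logarithmic stacks and minimality}, Internat.\
J.\ Math.\ 23 (2012).

\bibitem{EGA} A.\ Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
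IV, quatri\`eme partie}, Publ.\ Math.\ IH\'ES 32 (1967).

\bibitem{Ha} P.\ R.\ Halmos, {\it Normal dilations and extensions of operators},
Summa Brasil.\ Math.\ 2 (1950), 125--134.

\bibitem{KKN2} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, {\it Logarithmic abelian
varieties}, Nagoya Math.\ J.\ 189 (2008), 63--138.

\bibitem{KKN4} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, {\it Logarithmic abelian
varieties, Part IV: Proper models}, Yokohama Math.\ J.\ 61 (2015).

\bibitem{KKN5} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, {\it Logarithmic abelian
varieties, Part V: Projective models}, Yokohama Math.\ J.\ 64 (2018).

\bibitem{KKN7} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, {\it Logarithmic abelian
varieties, Part VII: Moduli}, Yokohama Math.\ J.\ 67 (2021); arXiv:2009.08178.

\bibitem{KKN} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, {\it Moduli of logarithmic
abelian varieties with PEL structure}, arXiv:2205.10985.

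\bibitem{Dual} T.\ Kajiwara, K.\ Kato, and C.\ Nakayama, {\it Duals of log abelian
varieties}, arXiv:2607.10078.

\bibitem{Ka} E.\ Kani, {\it The number of curves of genus two with elliptic
differentials}, J.\ Reine Angew.\ Math.\ 485 (1997), 93--121.

\bibitem{Ko} R.\ E.\ Kottwitz, {\it Points on some Shimura varieties over finite
fields}, J.\ Amer.\ Math.\ Soc.\ 5 (1992), 373--444.

\bibitem{Lan} K.-W.\ Lan, {\it Arithmetic compactifications of PEL-type Shimura
varieties}, London Math.\ Soc.\ Monographs 36, Princeton Univ.\ Press, 2013.

\bibitem{Lo} E.\ Looijenga, {\it Discrete automorphism groups of convex cones of
finite type}, Compos.\ Math.\ 150 (2014), 1939--1962.

\bibitem{Ol} M.\ C.\ Olsson, {\it Logarithmic geometry and algebraic stacks},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 36 (2003), 747--791.

\bibitem{Oo} F.\ Oort, {\it Finite group schemes, local moduli for abelian
varieties, and lifting problems}, Compositio Math.\ 23 (1971), 265--296.

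\bibitem{Ro} D.\ Robert, {\it Breaking SIDH in polynomial time}, Advances in
Cryptology -- EUROCRYPT 2023, Springer, 2023.

\bibitem{Za} Yu.\ G.\ Zarhin, {\it A finiteness theorem for unpolarized abelian
varieties over number fields with prescribed places of bad reduction}, Invent.\
Math.\ 79 (1985), 309--321.

\end{thebibliography}
\end{document}
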